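\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}

\title[Labelled precubical sets and cubical transition systems]{A short proof of the Quillen equivalence between labelled symmetric precubical sets and cubical transition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18C35, 18G55, 55U35, 68Q85}
\keywords{precubical set, higher dimensional transition system, reflective subcategory, discrete model structure, Bousfield localization}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
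\newcommand{\PP}{\mathbf{P}}
\newcommand{\hda}{\mathbf{HDA}}
\newcommand{\cts}{\mathbf{CTS}}
\newcommand{\shd}{\mathbf{Shd}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\cub}{Cub}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\lcub}{\mathbf{L}_{\cub}\cts}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Gaucher proved that a Bousfield localization of the model category of labelled symmetric precubical sets is Quillen equivalent to the localization of cubical transition systems by the cubification functor. We give a short proof. The transition systems with a one-to-one labelling map form a reflective subcategory of both categories, and each localization inverts exactly the maps inverted by the reflection. No auxiliary model structure on transition systems is needed. We also replace the original zig-zag by a single Quillen equivalence, and we correct the set of generating cofibrations of labelled symmetric precubical sets. The same argument applies to the objects satisfying the HDA paradigm.
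\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two models of concurrency.}
There are two standard combinatorial ways to record that $n$ actions run concurrently. A labelled symmetric precubical set uses an $n$-cube, which comes with all its faces. A higher dimensional transition system \cite{CS,G10} uses one transition, which remembers only its two end states and its $n$ actions. Let $\PP$ be the category of labelled symmetric precubical sets and $\cts$ that of cubical transition systems. Gaucher constructed a left determined model structure on $\cts$, and its localization $\lcub$ by the cubification functor, in \cite{G11}. He introduced a model structure on $\PP$ in \cite{G14}, whose main result is the following.

\begin{mainthm}[Gaucher]
Some Bousfield localization of $\PP$ is Quillen equivalent to $\lcub$. The same is true of the full subcategory $\hda\subset\PP$ of objects satisfying the HDA paradigm.
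\end{mainthm}

\subsection{The earlier proof and related work.}
The only earlier proof we know is that of \cite{G14}. It starts from a realization functor $\T:\PP\to\cts$ which does not preserve cofibrations. A second model structure $\cts^+$ with more cofibrations is therefore built, which requires showing that $\T$ commutes with the cylinders. The weak equivalences of $\cts$ and $\cts^+$ are compared through the first Cattani--Sassone axiom. They are compared again after localization, using explicit cofibrant replacements and \cite[Sections~7 and~8]{G11}. Finally $\T$ is shown to be homotopically surjective, and \cite[Proposition~3.2]{Dug} provides the localization of $\PP$.

Several ideas used below are Gaucher's. The category $\A$ of systems with a one-to-one labelling map, and the fact that the reflection onto $\A$ detects the weak equivalences of $\lcub$, come from \cite[Section~8]{G11}; see also its erratum, \cite[Section~8]{G14} and \cite{G15}. So does the idea of identifying actions by pushouts and invoking left properness. We reprove what we need of this. Proposition~\ref{nerve} is a strict counterpart of the homotopical surjectivity proved in \cite{G14}, and a related embedding into $\PP$ is \cite[Theorem~11.6]{G10}. Other model categories of transition systems are compared with discrete ones in \cite{G17}. Model structures whose weak equivalences are the maps inverted by a reflection are studied by Salch \cite{Sal} and by Droz and Zakharevich \cite{DZ}. Proposition~\ref{formal} is a routine variant with prescribed cofibrations.

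\subsection{Presentation of the proof.}
An object of $\PP$ or of $\cts$ has a \emph{shadow}. It consists of the states, together with the triples (source, word of labels, target) of the cubes or transitions. In both categories, a map into an object of $\A$ is the same thing as a map of shadows. It follows that $\A$ is reflective in both, and that both reflections invert every map which does not change the shadow. Trivial fibrations, cylinder projections and the maps $\cub(X)\to X$ are all of this kind. We obtain Quillen equivalences
\[
\PP_F\xrightarrow{\ F\ }\A\xleftarrow{\ \rho\ }\lcub,
\]
where $F$ and $\rho$ are the reflections, $\PP_F$ is the localization of $\PP$ at the maps inverted by $F$, and the weak equivalences of $\A$ are the isomorphisms.

The model category $\cts^+$, the Cattani--Sassone axiom and Dugger's theorem play no role. Neither do the cylinder, the generating cofibrations or the fibrant objects of $\cts$. Apart from textbook facts, we use Smith's theorem, the basic properties of the category $\cts$ (Theorem~\ref{cts-basic}), and two existence theorems needed to state the result (Theorems~\ref{cts-model} and~\ref{olschok}). We use no result proved in \cite{G14} or in \cite[Sections~7 and~8]{G11}.

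\subsection*{Outline of the paper}
Section~\ref{s-formal} contains the formal argument. Sections~\ref{s-cts} and~\ref{s-hcts} apply it to $\cts$, and Sections~\ref{s-pre} and~\ref{s-hpre} apply it to $\PP$. The main result is Theorem~\ref{main}. Section~\ref{s-direct} strengthens it to a single Quillen equivalence. Section~\ref{s-hda} treats the HDA paradigm.

\subsection*{Preliminaries}
We follow \cite{AR} for locally presentable categories and \cite{Hir,Hov} for model categories. For a set of maps $J$, we write $\mathbf{cof}(J)$ for its closure under pushouts, transfinite compositions and retracts. A functor \emph{inverts} a map if it takes it to an isomorphism. A \emph{Bousfield localization} of a model category is a model structure with the same cofibrations and a larger class of weak equivalences. Those constructed here are combinatorial, so each is the localization at a set of maps, namely its generating trivial cofibrations. We fix a nonempty set $\Sigma$ of labels. The set of nonempty words on a set $L$ is denoted by $L^+$. We put $[n]=\{0,1\}^n$, with least element $0_n$ and greatest element $1_n$.

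\section{Model categories arising from reflections}\label{s-formal}

\begin{defn}
Let $\K$ be a combinatorial model category. A class of maps $\W$ is a \emph{localizer} if it contains the trivial fibrations, is closed under retracts, has the two-out-of-three property, and if the cofibrations in $\W$ are closed under pushouts and transfinite compositions. The model category is \emph{left determined} if its weak equivalences form the smallest localizer.
\end{defn}

\begin{thm}[Smith; {\cite[Theorem~1.7]{Bek}} with {\cite[Corollary~2.45]{AR}}]\label{smith}
Let $\W$ be a localizer of $\K$ which is accessible and accessibly embedded in the category of arrows of $\K$. Then $\W$ and the cofibrations of $\K$ define a combinatorial model structure.
\end{thm}

In the \emph{discrete} model structure on a complete and cocomplete category, the weak equivalences are the isomorphisms and every map is both a cofibration and a fibration.

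\begin{prop}\label{formal}
Let $\K$ be a combinatorial model category and $\A$ a locally presentable category with its discrete model structure. Let $F:\K\to\A$ have a full and faithful right adjoint $G$, and suppose that $F$ inverts the trivial fibrations. Let $\W_F$ be the class of maps inverted by $F$.
\begin{enumerate}
\item The class $\W_F$ is a localizer. With the cofibrations of $\K$, it defines a combinatorial model category $\K_F$, and $F:\K_F\to\A$ is a Quillen equivalence.
\item If $\K$ is left determined, or if every $GA$ is fibrant in $\K$, then $\K_F$ is a Bousfield localization of $\K$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $F$ preserves colimits, $\W_F$ is a localizer. It is the preimage of the isomorphisms by an accessible functor, so it is accessible and accessibly embedded \cite[Remark~2.50]{AR}. Theorem~\ref{smith} gives $\K_F$, and $F$ is left Quillen by construction. As the counit is invertible, a map $X\to GA$ is in $\W_F$ if and only if its adjoint $FX\to A$ is invertible. So $F$ is a Quillen equivalence.

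(2) The first case follows from (1). In the second case, let $X$ be cofibrant. Choose a cylinder $X\sqcup X\to Z\to X$ whose second map is a trivial fibration. Then $F$ takes the two ends $X\to Z$ to the same map, so homotopic maps $X\to GA$ are equal. Hence
\[\Ho(\K)(X,GA)\iso\K(X,GA)\iso\A(FX,A).\]
By the Yoneda lemma, $F$ inverts the weak equivalences between cofibrant objects. It inverts trivial fibrations, so by cofibrant replacement it inverts all weak equivalences.
\end{proof}

\section{Cubical transition systems and their shadows}\label{s-cts}

\begin{defn}
A \emph{weak transition system} consists of a set $S$ of states, a set $L$ of actions, a labelling map $\mu:L\to\Sigma$, and a set of transitions contained in $S\times L^+\times S$. Two axioms are required.
\begin{itemize}
\item (Multiset) Permuting the letters of $u$ in a transition $(\alpha,u,\beta)$ gives a transition.
\item (Composition) For $u,v,w\in L^+$, if $(\alpha,uvw,\beta)$, $(\alpha,u,\nu)$, $(\nu,vw,\beta)$, $(\alpha,uv,\nu')$ and $(\nu',w,\beta)$ are transitions, then so is $(\nu,v,\nu')$.
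\end{itemize}
An \emph{$n$-transition} is a transition whose word has length $n$. A map consists of a map on states and a label-preserving map on actions which together preserve transitions.
\end{defn}

\begin{nota}
For $a=a_1\dots a_n\in\Sigma^n$ with $n\geq0$, the \emph{cube} $C[a]$ has the set of states $[n]$ and the actions $1,\dots,n$, with $\mu(i)=a_i$. Its transitions are the triples $(\epsilon,i_1\dots i_d,\epsilon')$ such that the $i_k$ are distinct and $\epsilon'-\epsilon$ is the indicator vector of $\{i_1,\dots,i_d\}$. For $n\geq1$, its \emph{diagonal} is the transition $(0_n,1\dots n,1_n)$.
\end{nota}

\begin{defn}\label{cubical}
A weak transition system $X$ is \emph{cubical} if each action occurs in a $1$-transition and each transition is the image of the diagonal by some map $C[a]\to X$. These objects form the full subcategory $\cts$.
\end{defn}

By \cite[Theorem~3.6]{G11}, this agrees with the definition as unions of subcubes.

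\begin{thm}[{\cite[Proposition~3.5]{G10}, \cite[Corollary~3.15]{G11}}]\label{cts-basic}
The category $\cts$ is locally finitely presentable. The functors ``states'' and ``actions'' preserve colimits. The transitions of a colimit are generated, under the two axioms, by the images of the transitions of its terms.
\end{thm}

\begin{defn}
A \emph{shadow} is a set $S$ of states with a subset of $S\times\Sigma^+\times S$, whose elements are called \emph{moves}. With the maps on states which preserve moves, shadows form a category $\shd$. The shadow $|X|$ of $X\in\cts$ has the states of $X$, and its moves are the triples $(\alpha,\mu(u_1)\dots\mu(u_n),\beta)$ for $(\alpha,u_1\dots u_n,\beta)$ a transition of $X$.
\end{defn}

A map of shadows is invertible exactly when it is bijective on states and onto on moves.

\begin{nota}
Let $\A\subset\cts$ be the full subcategory of systems whose labelling map is one-to-one.
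\end{nota}

\begin{prop}\label{maps}
For $X\in\cts$ and $A\in\A$, the map $\cts(X,A)\to\shd(|X|,|A|)$ is bijective.
\end{prop}

\begin{proof}
Let $f:|X|\to|A|$. An action $u$ of $X$ occurs in a $1$-transition, and $f$ takes the corresponding move to a move of $A$. So $A$ has an action labelled by $\mu(u)$, and it has only one. This forces and defines the map on actions. Transitions are preserved, because a triple of $A$ is a transition if and only if replacing its actions by their labels gives a move.
\end{proof}

Let $X\in\cts$ have the set of actions $L$. Let $E$ be the cubical transition system with states $L\times\{0,1\}$, actions $L$, and one transition $((u,0),u,(u,1))$ for each $u\in L$. Let $\overline E$ have the same states, the actions $\mu(L)\subset\Sigma$, and the transitions $((u,0),\mu(u),(u,1))$. Let $e:E\to\overline E$ be the evident map. Choosing a $1$-transition of $X$ for each action gives a map $j:E\to X$ which is the identity on actions. Form the pushout
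\begin{equation}\label{square}
\vcenter{\xymatrix{E\ar[r]^-{j}\ar[d]_-{e}&X\ar[d]^-{\eta_X}\\ \overline E\ar[r]&\rho X.}}
\end{equation}

\begin{prop}\label{reflection}
The map $\eta_X$ is a reflection of $X$ into $\A$, and $\A$ is locally presentable. The reflection $\rho:\cts\to\A$ inverts every map whose shadow is invertible.
\end{prop}

\begin{proof}
By Theorem~\ref{cts-basic}, the set of actions of $\rho X$ is $\mu(L)$, so $\rho X\in\A$. Since $|e|$ is invertible, Proposition~\ref{maps} shows that $\cts(e,A)$ is bijective for all $A\in\A$. Hence so is $\cts(\eta_X,A)$. The reflective subcategory $\A$ is closed under filtered colimits by Theorem~\ref{cts-basic}, so it is locally presentable. The last assertion follows from Proposition~\ref{maps} and the Yoneda lemma.
\end{proof}

\section{The localization of cubical transition systems}\label{s-hcts}

\begin{thm}[{\cite[Corollary~6.8]{G11}}]\label{cts-model}
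The category $\cts$ has a left determined combinatorial model structure whose cofibrations are the maps which are one-to-one on actions.
\end{thm}

All objects are cofibrant, so this structure is left proper \cite[Corollary~13.1.3]{Hir}. Viewing sets as systems without actions, the map $R:\{0,1\}\to\{0\}$ is a cofibration.

\begin{defn}
The \emph{cubification} of $X$ is $\cub(X)=\varinjlim_{C[a]\to X}C[a]$. Let $\W_{\cub}$ be the smallest localizer containing the maps $f$ such that $\cub(f)$ is a weak equivalence of $\cts$. The localization $\lcub$ has the cofibrations of $\cts$ and the weak equivalences $\W_{\cub}$.
\end{defn}

\begin{thm}\label{cts-side}
One has $\W_{\cub}=\W_\rho$. Hence $\lcub$ exists and $\rho:\lcub\to\A$ is a Quillen equivalence.
\end{thm}

\begin{proof}
A trivial fibration has a section, and it is one-to-one on states by the lifting property against $R$. So its shadow is invertible, and $\rho$ inverts it. By Proposition~\ref{formal}, $\W_\rho$ is a localizer containing the weak equivalences, and only the equality remains to be proved.

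The natural map $\cub(X)\to X$ is bijective on states. Indeed, each state of $X$ is a $0$-cube, and the colimit identifies the state $\epsilon$ of a cube $x:C[a]\to X$ with the $0$-cube $x(\epsilon)$. The map is onto on moves by Definition~\ref{cubical}. So it belongs to $\W_\rho$. By two-out-of-three, $f\in\W_\rho$ whenever $\cub(f)$ is a weak equivalence. Thus $\W_{\cub}\subset\W_\rho$.

For the converse it suffices, by two-out-of-three, to show that $\eta_X\in\W_{\cub}$ for all $X$. Consider the square \eqref{square}. The map $e$ is bijective on states and on $1$-transitions, and $E$ and $\overline E$ have no other transitions. So $\cts(C[a],e)$ is bijective for all $a$. Hence $\cub(e)$ is invertible and $e\in\W_{\cub}$. Write $e=tc$ with $c$ a cofibration and $t$ a trivial fibration. Then $\eta_X=t'c'$, where $c'$ is the pushout of $c$ along $j$, and $t'$ is the pushout of $t$ along a pushout of $j$. Since $c$ is a cofibration in $\W_{\cub}$, so is $c'$. Since $j$ is a cofibration, $t'$ is a weak equivalence by left properness. As $\cts$ is left determined, $t'$ belongs to every localizer. So $\eta_X\in\W_{\cub}$.
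\end{proof}

\section{Labelled symmetric precubical sets and their shadows}\label{s-pre}

Let $\square_S$ be the category generated by the face maps and the symmetry maps between the sets $[n]$. Concretely, a map $\phi:[m]\to[n]$ of $\square_S$ puts the $i$-th coordinate in position $\widehat\phi(i)$, for some injection $\widehat\phi:\{1,\dots,m\}\to\{1,\dots,n\}$, and puts constants in the other positions. Let $!\Sigma$ be the presheaf on $\square_S$ with $(!\Sigma)_n=\Sigma^n$ and $\phi^*a=a_{\widehat\phi(1)}\dots a_{\widehat\phi(m)}$.

\begin{defn}
A \emph{labelled symmetric precubical set} is a presheaf $K$ on $\square_S$ with a map $\ell:K\to{!\Sigma}$. With the maps over $!\Sigma$, these objects form a category $\PP$. The elements of $K_n$ are the \emph{$n$-cubes}. The vertex of $x\in K_n$ given by $\epsilon:[0]\to[n]$ is denoted by $x(\epsilon)$. The shadow $|K|$ has the set of states $K_0$ and the moves $(x(0_n),\ell(x),x(1_n))$ for $n\geq1$ and $x\in K_n$.
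\end{defn}

The category $\PP$ is itself a presheaf category. It has one representable object $\square[a]$ for each word $a\in\Sigma^n$, $n\geq 0$, with underlying presheaf $\square_S(-,[n])$. The \emph{boundary} $\de\square[a]$ consists of the cubes of dimension less than $n$. A map $\square[a]\to\square[b]$ is a map $\phi$ of $\square_S$ with $\phi^*b=a$. It induces a map $C[a]\to C[b]$, given by $\phi$ on states and $\widehat\phi$ on actions. Extending by colimits gives the adjunction of \cite{G10}:
\[\T:\PP\rightleftarrows\cts:\R,\qquad \T(\square[a])=C[a],\qquad\PP(\square[a],\R X)=\cts(C[a],X).\]
The $d$-transitions of $C[a]$ are exactly the triples $(\phi(0_d),\widehat\phi(1)\dots\widehat\phi(d),\phi(1_d))$ for $\phi:[d]\to[n]$. So $|\square[a]|=|C[a]|$. By Definition~\ref{cubical}, we also have $|\R X|=|X|$ for all $X\in\cts$.

\begin{nota}
Let $F=\rho\T:\PP\to\A$. Its right adjoint is the restriction of $\R$ to $\A$.
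\end{nota}

\begin{prop}\label{nerve}
For $K\in\PP$ and $A\in\A$, the map $\PP(K,\R A)\to\shd(|K|,|A|)$ is bijective. Consequently $\R:\A\to\PP$ is full and faithful, and $F$ inverts every map whose shadow is invertible.
\end{prop}

\begin{proof}
For $K=\square[a]$, this is Proposition~\ref{maps} applied to $C[a]$. A general $K$ is the colimit of its cubes. The set $K_0$ is the colimit of their sets of vertices, and each move of $K$ comes from one of them. So both sides take this colimit to a limit, and the map is bijective for all $K$. For $B\in\A$, we get $\PP(\R B,\R A)\iso\shd(|B|,|A|)\iso\A(B,A)$. The last assertion follows from the Yoneda lemma.
\end{proof}

\section{The localization of labelled symmetric precubical sets}\label{s-hpre}

We first set up the model structure to be localized. This follows \cite[Section~6]{G14}, except for the correction explained in Remark~\ref{correction}.

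\begin{nota}
Let $V$ be an object of a locally presentable category, with two maps from the terminal object. They induce natural maps $\gamma^0,\gamma^1:X\to V\times X$ and $\gamma:X\sqcup X\to V\times X$. A map $f:X\to Y$ has corner maps
\[f\star\gamma^k:Y\sqcup_X(V\times X)\to V\times Y,\qquad f\star\gamma:(Y\sqcup Y)\sqcup_{X\sqcup X}(V\times X)\to V\times Y.\]
For a set of maps $J$, let $\Lambda(J)$ be the closure of $(J\star\gamma^0)\cup(J\star\gamma^1)$ under $-\star\gamma$.
\end{nota}

\begin{thm}[Olschok {\cite[Section~3, especially Corollary~3.3 and Theorem~3.16]{Ols}}]\label{olschok}
Suppose that $V\times-$ has a right adjoint, and that $\mathbf{cof}(J)$ contains $J\star\gamma^0$, $J\star\gamma^1$, $J\star\gamma$ and all maps $\varnothing\to X$. Then there is a unique combinatorial model structure whose cofibrations are $\mathbf{cof}(J)$ and whose fibrant objects are the $\Lambda(J)$-injective ones.
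\end{thm}

\begin{defn}
A \emph{cofibration} of $\PP$ is a map which is one-to-one on $n$-cubes for all $n\geq1$. The \emph{interval} is $V={!(\Sigma\times\{0,1\})}$, labelled by the projection, with its two evident points. Let $\J$ consist of the map of sets of vertices $R:\{0,1\}\to\{0\}$ and of the maps $\de\square[a]/H\to\square[a]/H$, where $a$ is a possibly empty word and $H$ is a group of automorphisms of $\square[a]$. Let $\I\subset\J$ consist of $R$ and of the maps with $H$ trivial.
\end{defn}

\begin{prop}\label{exists}
The class of cofibrations of $\PP$ is $\mathbf{cof}(\J)$, and Theorem~\ref{olschok} applies to $V$ and $\J$.
\end{prop}

\begin{proof}
Colimits are computed dimensionwise, so the maps of $\mathbf{cof}(\J)$ are cofibrations. Conversely, let $K\to L$ be a cofibration. After identifying vertices by pushouts of $R$, we may assume that it is an inclusion. We add the missing cubes by increasing dimension, one orbit of the symmetric group at a time. The orbit of a cube with label $a$ and stabilizer $H$ is added by a pushout of $\de\square[a]/H\to\square[a]/H$. So the map is in $\mathbf{cof}(\J)$.

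The functor $V\times-$ has a right adjoint because $\PP$ is a presheaf category. One has $(V\times K)_n=K_n\times\{0,1\}^n$. In dimension $n\geq1$, the corner maps of a cofibration $K\to L$ are therefore the inclusions
\[(L_n\times B)\cup(K_n\times\{0,1\}^n)\subset L_n\times\{0,1\}^n,\]
with $B=\{0_n\}$, $\{1_n\}$ or $\{0_n,1_n\}$. So they are cofibrations.
\end{proof}

We give $\PP$ this model structure and prove the main result.

\begin{thm}\label{main}
The maps inverted by $F$ are the weak equivalences of a combinatorial Bousfield localization $\PP_F$ of $\PP$, and the functors
\[\PP_F\xrightarrow{\ F\ }\A\xleftarrow{\ \rho\ }\lcub\]
are left Quillen equivalences.
\end{thm}

\begin{proof}
The assertion about $\rho$ is Theorem~\ref{cts-side}. By Propositions~\ref{formal} and~\ref{nerve}, it remains to check that $F$ inverts the trivial fibrations and that $\R A$ is fibrant for $A\in\A$.

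A trivial fibration has the lifting property against $R$ and against the maps $\varnothing\to\square[a]$. So it is one-to-one on vertices and onto on cubes. Its shadow is thus invertible, and $F$ inverts it.

The projection $V\times K\to K$ is bijective on vertices and has the sections $\gamma^0$ and $\gamma^1$. So its shadow is invertible, and $F$ inverts it together with $\gamma^0$ and $\gamma^1$. Since $F$ preserves pushouts, it inverts the corner map of a square as soon as it inverts two parallel sides. Hence $F$ inverts $f\star\gamma^k$ for every map $f$. If $F$ inverts $f$, then it inverts $f\sqcup f$ and $V\times f$, and hence $f\star\gamma$. So $F$ inverts all maps of $\Lambda(J)$, for any set $J$. By adjunction $\R A$ is $\Lambda(J)$-injective. Taking $J=\J$, it is fibrant.
\end{proof}

\begin{rem}
The weak equivalences of $\PP_F$ are explicit. By Theorem~\ref{cts-basic} and \eqref{square}, the states of $FK$ are the vertices of $K$, and its moves are generated by those of $K$ under the Multiset and Composition axioms. So $K\to L$ is a weak equivalence if and only if it is bijective on vertices and every move of $L$ follows, by these axioms, from the images of the moves of $K$.
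\end{rem}

\begin{rem}\label{correction}
Our cofibrations and our interval are those of \cite[Section~6]{G14}, where the smaller set $\I$ is asserted to generate the cofibrations. It does not. The symmetric groups act freely on the cubes of an $\I$-cell complex and of its retracts, whereas the transposition fixes the square $xx$ of $!\Sigma$ for $x\in\Sigma$. So the cofibration $\varnothing\to{!\Sigma}$ is not in $\mathbf{cof}(\I)$. This is why we use $\J$.

Theorem~\ref{main} does not depend on this choice. The maps $R$ and $\varnothing\to\square[a]$ belong to $\mathbf{cof}(\I)$. So the proof applies unchanged to any combinatorial model structure with the cofibrations $\mathbf{cof}(\I)$ in which the $\Lambda(\I)$-injective objects are fibrant.
\end{rem}

\section{A left Quillen realization functor}\label{s-direct}

The functor $\T$ fails to preserve cofibrations because filling a square identifies the actions of its opposite edges. We avoid this by keeping one action for each edge.

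An \emph{edge} of $C[a]$ is a $1$-transition $y=(\epsilon,i,\epsilon')$; put $q(y)=i$. Let $D[a]$ have the states of $C[a]$, and let its actions be the edges $y$, labelled by $a_{q(y)}$. Declare $(\epsilon,y_1\dots y_d,\epsilon')$ to be a transition when $(\epsilon,q(y_1)\dots q(y_d),\epsilon')$ is a transition of $C[a]$. The two axioms are inherited from $C[a]$, and each action occurs in a $1$-transition. Given a transition as above, choose a map $C[b]\to C[a]$ taking the diagonal to its image. Sending the action $k$ to $y_k$ lifts this map to $D[a]$. So $D[a]$ is cubical.

Maps of cubes take edges to edges, compatibly with $q$. Hence $\square[a]\mapsto D[a]$ is a functor, and $q:D[a]\to C[a]$ is a natural map with invertible shadow. Let $\T':\PP\to\cts$ be the colimit-preserving extension of this functor, and let $\R'$ be its right adjoint.

\begin{thm}\label{direct}
The functor $\T':\PP_F\to\lcub$ is a left Quillen equivalence.
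\end{thm}

\begin{proof}
The set of actions of $\T'K$ is naturally $K_1$, since both functors of $K$ preserve colimits and they agree naturally on representable objects. So $\T'$ preserves cofibrations. Likewise, the isomorphisms $\rho(q)$ extend to an isomorphism $\rho\T'\iso\rho\T=F$. So $\T'$ preserves weak equivalences, and it is left Quillen. As $\rho$ and $\rho\T'$ are Quillen equivalences, so is $\T'$ \cite[Corollary~1.3.15]{Hov}.
\end{proof}

\section{Restriction to higher dimensional automata}\label{s-hda}

\begin{defn}
An object $K\in\PP$ satisfies the \emph{HDA paradigm} if, for each word $a$ of length at least $2$, two maps $\square[a]\to K$ which agree on $\de\square[a]$ are equal. These objects form the full subcategory $\hda$.
\end{defn}

This is the orthogonality class of the maps $\square[a]\sqcup_{\de\square[a]}\square[a]\to\square[a]$ for these words $a$. So it is reflective and locally presentable \cite[Theorem~1.39]{AR}. Let $\kappa:\PP\to\hda$ be the reflection. The subcategory contains every object whose cubes of dimension at least $2$ are determined by their edges. This covers $V$, the sources and targets of the maps of $\I$, and the objects $\R X$ and $\R'X$ for $X\in\cts$.

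The next proposition gives the model structure of \cite[Section~9]{G14}, for which the set $\I$ does suffice. The second paragraph of the proof follows that section and the usual argument for exponential ideals \cite{Day}.

\begin{prop}
Theorem~\ref{olschok} applies in $\hda$ to $V$ and $\I$. The fibrant objects are the objects of $\hda$ which are injective with respect to the set $\Lambda(\I)$ formed in $\PP$.
\end{prop}

\begin{proof}
Let $p:K\to L$ be a map of $\hda$ with the lifting property against $\I$. Consider a lifting problem for $p$ and $\de\square[a]/H\to\square[a]/H$ with $H$ nontrivial, so that $a$ has length at least $2$. The induced problem for $\de\square[a]\to\square[a]$ has a solution $k$. For $h\in H$, the maps $kh$ and $k$ agree on $\de\square[a]$, so they are equal. Thus $k$ descends to a solution of the original problem. So $p$ has the lifting property against $\J$. By adjunction, $\kappa$ takes the cofibrations of $\PP$ into the class $\mathbf{cof}(\I)$ formed in $\hda$. In particular all objects of $\hda$ are cofibrant.

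Let $K\in\hda$ and let $a$ have length $n\geq2$. A cube of $V\times\square[a]$ outside $V\times\de\square[a]$ has dimension $n$, and its boundary lies in $V\times\de\square[a]$. So a map $V\times\square[a]\to K$ is determined by its restriction to $V\times\de\square[a]$. This says that the exponential $K^V$ is in $\hda$. Therefore $V\times-$ has a right adjoint on $\hda$. By the Yoneda lemma, the canonical map $\kappa(V\times M)\to V\times\kappa M$ is invertible for all $M\in\PP$.

It follows that $\kappa$ commutes with the formation of corner maps. The corner maps of $\I$ in $\hda$ are thus images by $\kappa$ of cofibrations, so they belong to $\mathbf{cof}(\I)$. Also, $\kappa$ takes the set $\Lambda(\I)$ of $\PP$ to that of $\hda$, which gives the description of the fibrant objects.
\end{proof}

\begin{thm}
The maps of $\hda$ inverted by $F$ are the weak equivalences of a combinatorial Bousfield localization $\hda_F$. The functors $F:\hda_F\to\A$ and $\T':\hda_F\to\lcub$ are left Quillen equivalences.
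\end{thm}

\begin{proof}
Since $\R$ and $\R'$ take their values in $\hda$, the restrictions of $F$ and $\T'$ are left adjoints, with the same right adjoints as before. The proof of Theorem~\ref{main} applies with $J=\I$ and gives the assertions about $F$. The functor $\T'$ takes $\I$ to cofibrations and $\rho\T'\iso F$, so we conclude as in Theorem~\ref{direct}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{Bek} T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 447--475.

\bibitem{CS} G.~L.~Cattani and V.~Sassone, \emph{Higher dimensional transition systems}, Proc. 11th IEEE Symposium on Logic in Computer Science, 1996, 55--62.

\bibitem{Day} B.~Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra 2 (1972), 1--11.

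\bibitem{DZ} J.-M.~Droz and I.~Zakharevich, \emph{Model categories with simple homotopy categories}, arXiv:1312.4245.

\bibitem{Dug} D.~Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001), 177--201.

\bibitem{G10} P.~Gaucher, \emph{Directed algebraic topology and higher dimensional transition systems}, New York J. Math. 16 (2010), 409--461.

\bibitem{G11} P.~Gaucher, \emph{Towards a homotopy theory of higher dimensional transition systems}, Theory Appl. Categ. 25 (2011), 295--341. Erratum: ibid. 29 (2014), 17--20.

\bibitem{G14} P.~Gaucher, \emph{Homotopy theory of labelled symmetric precubical sets}, New York J. Math. 20 (2014), 93--131; arXiv:1208.4494.

\bibitem{G15} P.~Gaucher, \emph{The geometry of cubical and regular transition systems}, arXiv:1405.5184.

\bibitem{G17} P.~Gaucher, \emph{Combinatorics of past-similarity in higher dimensional transition systems}, arXiv:1607.07678.

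\bibitem{Hir} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Hov} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{Ols} M.~Olschok, \emph{Left determined model structures for locally presentable categories}, Appl. Categ. Structures 19 (2011), 901--938; arXiv:0901.1627.

\bibitem{Sal} A.~Salch, \emph{The Bousfield localizations and colocalizations of the discrete model structure}, arXiv:1501.00508.

\end{thebibliography}

\end{document}
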